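\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lb}{\boldsymbol{\lambda}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
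\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}

\title[Surjective pairing is not always conservative]
{Surjective pairing is not always conservative:\\
$\lambda$-theories that refuse to be paired}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding surjective pairing to the $\lambda\beta$-calculus or to the
$\lambda\beta\eta$-calculus produces no new equation between pure terms, by
theorems of de~Vrijer and St{\o}vring. Meyer and de~Vrijer asked whether this
remains true over every $\lambda$-theory, and over every extension of
combinatory logic. The question is the remaining part of Problem~5 in the RTA
list of open problems. We answer it negatively in both settings.

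We first exhibit an instance of $\eta$-conversion that does not imply $\eta$,
even when all terms with the same B\"ohm tree are equated, but does imply it
in the presence of surjective pairing. We then construct a closed equation
that holds in a non-trivial extensional model and is inconsistent with
surjective pairing, already in combinatory logic with weak equality. Finally,
we show that conservativity also fails for a theory that is both sensible and
extensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pairs have been encoded in the $\lambda$-calculus since the work of Church,
but the encoding validates only the two projection laws. A \emph{surjective}
pairing satisfies in addition that every term is the pair of its projections:
\[
 \pi_1(\pi MN)=M,\qquad \pi_2(\pi MN)=N,\qquad \pi(\pi_1M)(\pi_2M)=M.
 \tag{SP}
\]
Barendregt showed that no $\lambda$-terms satisfy these laws~\cite{Bar74}, so
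they have to be added as axioms on new constants. The extension is consistent,
since there are models $D$ with $D\cong[D\to D]\cong D\times D$~\cite{Sco80}.
Its syntax is delicate, however: Klop proved that orienting the axioms from
left to right gives a reduction that is not confluent~\cite{Klo80}.
Conservativity therefore needed new methods. De~Vrijer established it over
$\beta$-conversion in 1989~\cite{Vri89}, and St{\o}vring over
$\beta\eta$-conversion in 2005~\cite{Sto06}.

The \emph{$\lambda$-theories} are the congruences that extend
$\beta$-conversion. Besides these two theories, conservativity holds for the
theory of any model that has a surjective pairing. This covers the B\"ohm
tree theory $\cB$ and the greatest consistent sensible theory $\cH^*$. In
Problem~5 of the RTA list~\cite{RTA5}, dated 1991, Meyer and de~Vrijer asked
about $\beta\eta$-conversion and then posed the general question:
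\begin{quote}
``is surjective pairing always conservative, or do there exist lambda
theories, or extensions of Combinatory Logic for that matter, for which
conservative extension by surjective pairing fails?''
\end{quote}
The entry records St{\o}vring's solution for $\beta\eta$ and notes that the
case of arbitrary theories remains open. We show that such theories exist, and
that conservativity can fail in the strongest possible way.

\subsection*{Three counterexamples}
An equation with free variables $p,q,r$ speaks about all potential pairings at
once. In each of our examples such an equation is harmless for the candidates
that the theory already has, but not for a surjective pairing.

In Section~\ref{sec:eta} we give a single $\eta$-step, placed in a context
that lets it out only when $p$ is lazy in both arguments. For a definable $p$
the expanded term is then never a variable, whereas with surjective pairing it
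can be one. As a result $\eta$ becomes derivable in a non-extensional theory,
which may be taken to contain $\cB$ (Theorem~\ref{thm:eta}).

In Section~\ref{sec:incons} we replace this syntactic obstruction by an
order-theoretic one. If the elements below the top of a lattice have a
greatest element, then six instances of (SP) cannot hold together for monotone
maps, and this fact can be written as an equation. We build an extensional
model in which the parameters of the equation are denoted by pure terms. This
gives our main result: \emph{one closed equation is consistent with
$\beta\eta$-conversion but inconsistent with surjective pairing}, and the same
holds in combinatory logic (Theorem~\ref{thm:incons}).

The first example relies on the absence of $\eta$, and the second on giving a
meaning to unsolvable terms. In Section~\ref{sec:sens} we show that neither
feature is needed for conservativity to fail. We hide the equation of
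Section~\ref{sec:incons} in a parameter that is pushed along an infinite
branch of a B\"ohm tree, and obtain a counterexample that is sensible and
extensional (Theorem~\ref{thm:sens}).

\subsection*{Related works}
The closest results are the conservativity theorems~\cite{Vri89,Sto06}, which
show that a counterexample needs axioms beyond $\beta$ and $\eta$. The case
analysis in Section~\ref{sec:eta} is a sequentiality argument of the kind used
to prove that surjective pairing is not definable~\cite{Bar74}, and it is
combined with a context lemma in the style of Milner~\cite{Mil77}. The model
of Section~\ref{sec:incons} is an extensional model over a preordered set, as
in Krivine's book~\cite{Kri93}. The method for prescribing the value of
$\Omega$ is due to Baeten and Boerboom~\cite{BB79}. It was adapted to filter
models in~\cite{ADH01}, and used to make $\Omega$ denote continuous operations
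in~\cite{BS06}. Recursive terms with a passive parameter appear
in~\cite{MPSS19}. The technique of refining B\"ohm trees with information on
such a parameter is that of Cerda, Manzonetto and Saurin~\cite{CMS25}, who
record its free variables. In Section~\ref{sec:sens} we record part of its
denotation instead.

\section{Preliminaries}

We fix notation and list the standard results that we use. Our reference for
them is Barendregt's book~\cite{Bar84}.

\subsection{Theories and models}
We write $\Lambda$ for the set of pure $\lambda$-terms modulo
$\alpha$-conversion, $\fv(M)$ for the set of free variables of $M$, and
$M[N/x]$ for capture-avoiding substitution. We let
$\Omega=(\lambda x.xx)(\lambda x.xx)$. A term is \emph{solvable} if it has a
head normal form, and \emph{unsolvable} otherwise.

A \emph{$\lambda$-theory} is an equivalence on $\Lambda$ that contains
$\beta$-conversion and is compatible with abstraction and application. It is
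\emph{consistent} if it does not equate all terms, \emph{extensional} if it
contains $\eta$-conversion, and \emph{sensible} if it equates all unsolvable
terms. We write $\lb$ for the least $\lambda$-theory, $\cH$ for the least
sensible one, and $\cB$ for the one equating terms with the same B\"ohm tree.
The least $\lambda$-theory containing $\cT$ and an equation $(e)$ is
$\cT+(e)$, and the least extensional one containing $\cT$ is $\cT\eta$.

\begin{fact}[{\cite[Ch.~3, 8 and 11]{Bar84}}]\label{fact:syntax}\mbox{}
\begin{enumerate}
\item\label{f:head} $\beta$-reduction is confluent. If $M=_\beta y$ for a
variable $y$, then $M$ is not an abstraction and the head reduction of $M$
ends in $y$.
\item\label{f:uns} If $M$ is unsolvable, then so are $MN$, $\lambda x.M$ and
$M[N/x]$.
\item\label{f:diag} If $M\to_\eta M_1$ and $M\to_\eta M_2$, then $M_1$ and
$M_2$ can be joined by at most one $\eta$-step each. If $M\to_\beta M_1$ and
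$M\to_\eta M_2$, then they can be joined by $\eta$-steps from $M_1$ and at
most one $\beta$-step from $M_2$.
\end{enumerate}
\end{fact}

A \emph{lattice model} is a complete lattice $D$ together with an order
isomorphism onto the lattice $[D\to D]$ of Scott-continuous maps. We write
$x\cdot y$ for the resulting application and $\sem{M}_\rho$ for the value of
$M$ under a valuation $\rho$. The equations that hold under all valuations
form an extensional $\lambda$-theory, which is consistent when $D$ has at
least two elements. By $D_\infty$ we mean Scott's model~\cite{Sco72} built on
the two-element lattice.

\begin{fact}[{\cite{Hyl76,Wad76}, see \cite[\S16.2, \S19.2]{Bar84}}]
\label{fact:dinf}
The theory of $D_\infty$ is the greatest consistent sensible $\lambda$-theory
$\cH^*$. It contains $\cB\eta$, which contains $\cH\eta$, and it equates no
solvable term with an unsolvable one.
\end{fact}

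\subsection{Surjective pairing}

\begin{defi}
Let $\cT$ be a $\lambda$-theory, and extend the syntax with three constants
$\pi,\pi_1,\pi_2$.
\begin{enumerate}
\item $\cT+\SP$ is the least equivalence on extended terms that is compatible
with abstraction and application, and contains $\beta$-conversion, $\cT$ and
all instances of (SP).
\item Surjective pairing is \emph{conservative over $\cT$} if any two pure
terms equated by $\cT+\SP$ are equated by $\cT$.
\end{enumerate}
\end{defi}

By abstraction, application and $\beta$-conversion, extended terms may be
substituted for the free variables of an equation of $\cT$. We shall always
substitute $\pi,\pi_1,\pi_2$ for the variables $p,q,r$, in this order.

The definition for combinatory logic is the same, with weak equality in place
of $\beta$-conversion and with no rule for abstraction. We write $\lambda^*$
for bracket abstraction, so that $(\lambda^*x.M)N$ is weakly equal to
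$M[N/x]$. In a lattice model, $\lambda^*x.M$ and $\lambda x.M$ have the same
value.

\section{An instance of \texorpdfstring{$\eta$}{eta} that pairing makes general}
\label{sec:eta}

Our first counterexample is the shortest one. Its axiom is a single
$\eta$-step.

\subsection{The equation}

\begin{defi}
For terms $P,Q,R,Y$ let
$\sG_{P,Q,R}(Y)=Q\,\bigl(P\,(R\,(P\,\Omega\,Y))\,\Omega\bigr)$. Define
\begin{align*}
 \sE &=\lambda pqrx.\ \sG_{p,q,r}\bigl(p(qx)(rx)\bigr),\\
 \sE'&=\lambda pqrx.\ \sG_{p,q,r}\bigl(\lambda z.\,p(qx)(rx)\,z\bigr),
\end{align*}
and let $(e_1)$ be the equation $\sE=\sE'$.
\end{defi}

\begin{exa}
If $P,Q,R$ satisfy the two projection laws, then $\sG_{P,Q,R}(Y)=Y$. For
Church's pairs, $P(Qx)(Rx)$ reduces to an abstraction. Hence $\sE PQRx$ and
$\sE'PQRx$ are already $\beta$-convertible, and $(e_1)$ gives nothing new.
\end{exa}

\begin{defi}
Write $M=_\cV N$ if, for every context $C[\,]$ and every variable $y$, we have
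$C[M]=_\beta y$ if and only if $C[N]=_\beta y$.
\end{defi}

Clearly $\cV$ is a $\lambda$-theory. It contains $\cB$, since $\cB$ is a
congruence and $M=_\beta y$ holds exactly when the B\"ohm tree of $M$ is $y$.
It is not extensional, since it separates $x$ from $\lambda z.xz$.

\begin{thm}\label{thm:eta}
The equation $(e_1)$ belongs to $\cV$. If $\cT\subseteq\cV$ is a
$\lambda$-theory containing $(e_1)$, then $x=\lambda z.xz$ holds in $\cT+\SP$
but not in $\cT$. In particular, surjective pairing is not conservative over
$\lb+(e_1)$, over $\cH+(e_1)$, or over $\cB+(e_1)$.
\end{thm}

\subsection{Observing variables}
The proof of the theorem rests on two lemmas. Write $A\simeq A'$ if, for all
finite lists of terms $\vec N$ and all variables $y$, we have
$A\vec N=_\beta y$ if and only if $A'\vec N=_\beta y$. The terms involved need
not be closed.

\begin{lem}[Context Lemma]\label{lem:context}
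If $A\simeq A'$, then for every term $M$ and all variables $f,y$ we have
$M[A/f]=_\beta y$ if and only if $M[A'/f]=_\beta y$.
\end{lem}

\begin{proof}
We may assume that $f$ is not free in $A$ or $A'$. By symmetry it suffices to
prove one implication. We argue by induction on the length of the head
reduction from $M[A/f]$ to $y$. The term $M$ is not an abstraction, so there
are three cases.
\begin{itemize}
\item $M$ has a head redex, whose contraction gives $M_1$. The head reduction
of $M[A/f]$ starts with a step to $M_1[A/f]$. By the induction hypothesis,
$M[A'/f]=_\beta M_1[A'/f]=_\beta y$.
\item $M=v\vec N$ with $v\neq f$. Then $M[A/f]$ is a head normal form, so
$M=y$.
\item $M=f\vec N$. The term $M_1=A\vec N$ satisfies $M_1[A/f]=M[A/f]$, and it
falls under one of the two previous cases. Hence $A\,\vec N[A'/f]=_\beta y$.
Since $A\simeq A'$, we obtain $A'\,\vec N[A'/f]=_\beta y$, as required.
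\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:degenerate}
Suppose that $PXX'$ is $\beta$-convertible to a variable, for some terms
$X,X'$. Then $\sG_{P,Q,R}(Y)=_\cH\sG_{P,Q,R}(Y')$ for all $Q,R,Y,Y'$.
\end{lem}

\begin{proof}
Let $v,v'$ be fresh variables. The term $PXX'$ is a substitution instance of
$Pvv'$. Hence $Pvv'$ is solvable and does not reduce to an abstraction, so
$Pvv'=_\beta h\vec N$ for a variable~$h$.
\begin{itemize}
\item If $h=v$, then $P\Omega Y$ is unsolvable, so
$\sG_{P,Q,R}(Y)=_\cH Q(P(R\Omega)\Omega)$.
\item If $h=v'$, then $P(R(P\Omega Y))\Omega$ is unsolvable, so
$\sG_{P,Q,R}(Y)=_\cH Q\Omega$.
\item Otherwise $PXX'=_\beta h\,\vec N[X/v,X'/v']$. By confluence $\vec N$ is
empty, and so $\sG_{P,Q,R}(Y)=_\beta Qh$.
\end{itemize}
In each case the result does not depend on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
We first show that $\sE\simeq\sE'$. When applied to fewer than four arguments,
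both terms reduce to abstractions. Consider arguments $P,Q,R,X,\vec S$, and
put $Y=P(QX)(RX)$ and $Y'=\lambda z.Yz$ with $z$ fresh. We have to show that
$\sG_{P,Q,R}(Y)\,\vec S$ and $\sG_{P,Q,R}(Y')\,\vec S$ are $\beta$-convertible
to the same variables.

If $Y$ is $\beta$-convertible to a variable, this follows from
Lemma~\ref{lem:degenerate} and $\cH\subseteq\cV$. Otherwise $Y\simeq Y'$:
neither term is convertible to a variable, and $YN=_\beta Y'N$ for all $N$. We
then apply Lemma~\ref{lem:context} to $M=\sG_{P,Q,R}(f)\,\vec S$ with $f$
fresh.

Thus $\sE\simeq\sE'$. These terms are closed, so $C[\sE]=C[f][\sE/f]$ for a
fresh $f$, and likewise for $\sE'$. Lemma~\ref{lem:context} now gives
$\sE=_\cV\sE'$. Finally, in $\cT+\SP$ we have
\[
 x=\sE\,\pi\,\pi_1\,\pi_2\,x=\sE'\,\pi\,\pi_1\,\pi_2\,x=\lambda z.xz,
\]
and this equation does not belong to $\cV$.
\end{proof}

\section{A theory inconsistent with surjective pairing}
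\label{sec:incons}

This section is devoted to the main result.

\begin{thm}\label{thm:incons}\mbox{}
\begin{enumerate}
\item There is an equation $(e_2)$ between closed pure terms such that
$\lb\eta+(e_2)$ is consistent, while $\cT+\SP$ is inconsistent for every
$\lambda$-theory $\cT$ containing $(e_2)$.
\item There is an equation between closed combinatory terms that is consistent
with combinatory logic, and becomes inconsistent when surjective pairing is
added.
\end{enumerate}
\end{thm}

We first find an equation with three parameters that rules out surjective
pairing in a class of models. We then construct a model of that class in which
the parameters are definable.

\subsection{Capped models}

\begin{defi}
A lattice model $D$ is \emph{capped} if $D\setminus\{\top\}$ has a greatest
element, which we denote by $u_D$.
\end{defi}

In a capped model the set $\{\top\}$ is Scott-open, being the complement of
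$\dn u_D$. The map
\[
 \kappa(x,y,z)=\begin{cases}\top,&\text{if }x=y=\top,\\ z,&\text{otherwise,}
 \end{cases}
\]
is therefore continuous, and we let $k_D$ be the element that represents it.
A valuation is \emph{standard} if it sends the variables $t,u,k$ to
$\top,u_D,k_D$.

\begin{exa}\label{ex:dinf}
The model $D_\infty$ is capped. Its elements are the sequences $(x_n)_n$ with
$x_n=\psi_n(x_{n+1})$, where $\psi_0(f)=f(\bot)$ and
$\psi_{n+1}(f)=\psi_n\circ f\circ\varphi_n$, and the embeddings $\varphi_n$
start with the constant functions. By induction, each $\psi_n$ preserves all
joins and each $\varphi_n$ preserves $\top$. Hence joins are computed
componentwise, and $x=\top$ exactly when $x_0=\top$. The join of all $x$ with
$x_0=\bot$ is thus the greatest element other than $\top$.
\end{exa}

\begin{defi}
Using the variables $t,u,k,p,q,r,z$, define
\begin{align*}
 A_1&=q(ptu), & A_2&=r(put), & A_3&=p(qt)(rt),\\
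 B_1&=q(put), & B_2&=r(ptu), & B_3&=p(qu)(ru),
\end{align*}
\begin{align*}
 \sR&=kB_1B_1\bigl(kB_2B_2(kB_3B_3\,z)\bigr), &
 \sL&=k\,(kA_1A_2u)\,A_3\,\sR,\\
 \sR^\circ&=kuu\bigl(kuu(kuu\,z)\bigr), &
 \sL^\circ&=k\,(kttu)\,t\,\sR^\circ.
\end{align*}
\end{defi}

\begin{rem}\label{rem:six}
After substituting $\pi,\pi_1,\pi_2$ for $p,q,r$, each equation $A_i=t$ and
$B_i=u$ is an instance of (SP). These six instances turn $\sL$ into
$\sL^\circ$ and $\sR$ into $\sR^\circ$, and none of them is used under an
abstraction.
\end{rem}

\begin{prop}\label{prop:key}
In a capped model, every standard valuation $\rho$ satisfies
\[
 \sem{\sL}_\rho=\sem{\sR}_\rho,\qquad
 \sem{\sL^\circ}_\rho=\top,\qquad
 \sem{\sR^\circ}_\rho=\rho(z).
\]
\end{prop}

\begin{proof}
The last two equalities are immediate from the definition of $\kappa$. For the
first, we identify terms with their values under $\rho$. If some $A_i$ differs
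from $\top$, then $\sL=\sR$ by the definition of $\kappa$. If some $B_i$
equals $\top$, then $\sR=\top$, and hence $\sL=\top$. It remains to exclude
the case where
\[
 A_1=A_2=A_3=\top\qquad\text{and}\qquad B_1,B_2,B_3\neq\top .
\]
From $A_1=\top$ and monotonicity we get $q\top=\top$. Since
$B_1=q(pu\top)\neq\top$, it follows that $pu\top\neq\top$, that is,
$pu\top\le u$. Therefore
\[
 ru\ \ge\ r(pu\top)=A_2=\top .
\]
In the same way $A_2=\top$ gives $r\top=\top$, so $B_2\neq\top$ gives
$p\top u\le u$, and then $qu\ge A_1=\top$. Consequently
$B_3=p\top\top\ge A_3=\top$, a contradiction.
\end{proof}

This already has a consequence for combinatory algebras.

\begin{cor}\label{cor:noembed}
Every homomorphism of combinatory algebras from a capped model to an algebra
with a surjective pairing is constant. In particular, $D_\infty$ embeds in no
combinatory algebra with a surjective pairing.
\end{cor}

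\begin{proof}
Let $h$ be such a homomorphism. By Proposition~\ref{prop:key} and
extensionality, the combinatory terms $\lambda^*pqrz.\sL$ and
$\lambda^*pqrz.\sR$ have the same value under standard valuations. Apply the
image of this value to the three pairing elements and to $h(d)$, for an
arbitrary element $d$ of the model. By Remark~\ref{rem:six} and
Proposition~\ref{prop:key}, the result equals both $h(\top)$ and $h(d)$.
\end{proof}

\subsection{A capped model with definable parameters}
The corollary does not yet give a counterexample, as the equation $\sL=\sR$
mentions three elements that need not be values of pure terms. We now
construct a capped model in which they are.

\begin{defi}\mbox{}
\begin{enumerate}
\item \emph{Raw types} are generated by the following grammar, where $a$
ranges over finite sets of raw types and arrows associate to the right:
\[
 \sigma\ ::=\ \phi\ \mid\ a\to\sigma\ \mid\ \gamma_\sigma .
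\]
\item A raw type is \emph{void} if it has the form
$\varnothing\to\cdots\to\varnothing\to\phi$, with zero or more arrows.
\item The set $K$ consists of $\{\phi\}\to\{\phi\}\to\varnothing\to\phi$ and
of all raw types of the form $\varnothing\to\varnothing\to\{\sigma\}\to\sigma$.
\item A \emph{generator} is a raw type
$\bigl\{\{\phi\}\to b\to e\to\sigma\bigr\}\to\sigma$, where $b$ contains no
void type and $e\subseteq K$.
\item The set $\TT$ of \emph{types} consists of the raw types in which every
subexpression $\gamma_\sigma$ has a generator as its index $\sigma$.
\end{enumerate}
\end{defi}

Each type has a \emph{source}, which is a finite set of types, and a
\emph{target}, which is a type:
\[
\begin{array}{lll}
 \src(\phi)=\varnothing,\quad & \src(a\to\sigma)=a,\quad &
 \src(\gamma_\sigma)=\{\gamma_\sigma\},\\[.5ex]
 \tgt(\phi)=\phi, & \tgt(a\to\sigma)=\sigma, & \tgt(\gamma_\sigma)=\sigma .
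\end{array}
\]
Let $\le$ be the greatest relation on $\TT$ such that $\sigma\le\tau$ implies
\begin{equation}\label{eq:order}
 \tgt(\sigma)\le\tgt(\tau)\qquad\text{and}\qquad
 \src(\tau)\subseteq\dn\,\src(\sigma),
\end{equation}
where $\dn S=\{\sigma\in\TT\mid\sigma\le\tau\text{ for some }\tau\in S\}$.
This condition is monotone in $\le$. By the Knaster--Tarski theorem,
$\sigma\le\tau$ is therefore equivalent to~\eqref{eq:order}. The identity and
the composite of $\le$ with itself satisfy the defining implication, so $\le$
is a preorder. Every type $\sigma$ is equivalent to
$\src(\sigma)\to\tgt(\sigma)$.

\begin{defi}
Let $D$ be the complete lattice of downward closed subsets of $\TT$. For
$X,Y\in D$ and $f\in[D\to D]$, put
\begin{align*}
 X\cdot Y&=\{\sigma\mid a\to\sigma\in X\text{ for some finite }a\subseteq Y\},\\
 \mathrm{tr}(f)&=\{\sigma\mid \tgt(\sigma)\in f(\dn\,\src(\sigma))\}.
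\end{align*}
\end{defi}

Both sets are downward closed by~\eqref{eq:order}, and $X\cdot Y$ is
continuous in each argument. The following identities, for finite
$a\subseteq\TT$ and arbitrary $S\subseteq\TT$, also follow directly
from~\eqref{eq:order}:
\begin{gather}
 \sigma\in X\cdot\dn a\iff a\to\sigma\in X,\label{eq:app1}\\
 \dn S\cdot Y=\dn\{\tgt(\sigma)\mid\sigma\in S,\ \src(\sigma)\subseteq Y\}.
 \label{eq:app2}
\end{gather}

\begin{lem}\label{lem:model}
$D$ is a capped lattice model. We have $\top=\dn\{\phi\}$, the element $u_D$
is the set of non-void types, and $k_D=\dn(K\cap\TT)$.
\end{lem}

\begin{proof}
By continuity, $\mathrm{tr}(f)\cdot Y$ is the union of the sets $f(\dn a)$ for
finite $a\subseteq Y$, which is $f(Y)$. By~\eqref{eq:app1}, a type $\sigma$
belongs to $\mathrm{tr}(Y\mapsto X\cdot Y)$ exactly when
$\src(\sigma)\to\tgt(\sigma)\in X$, that is, when $\sigma\in X$. The two maps
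are monotone, so they form an order isomorphism.

The relation $\TT\times\{\phi\}$ satisfies the implication defining $\le$, so
$\phi$ is a greatest type. By~\eqref{eq:order}, $\phi\le\tau$ holds if and
only if $\src(\tau)=\varnothing$ and $\phi\le\tgt(\tau)$. By induction on
$\tau$, this means that $\tau$ is void. So an element of $D$ equals $\top$
exactly when it contains a void type, and the non-void types form the greatest
other element.

Finally, three uses of~\eqref{eq:app2} show that
$\dn(K\cap\TT)\cdot X\cdot Y\cdot Z$ equals $\top$ when $\phi\in X\cap Y$, and
equals $Z$ otherwise.
\end{proof}

\begin{lem}\label{lem:omega}
For every $X\in D$ we have $\sem{\Omega}\cdot X=X\cdot\top\cdot u_D\cdot k_D$.
\end{lem}

\begin{proof}
Let $c$ be the downward closure of the set of generators that belong to $\TT$.
By~\eqref{eq:app2} and then~\eqref{eq:app1}, the set $c\cdot X$ is the union
of the sets $X\cdot\dn\{\phi\}\cdot\dn b\cdot\dn e$, for finite
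$b\subseteq u_D$ and $e\subseteq K\cap\TT$. By continuity and
Lemma~\ref{lem:model}, this union is $X\cdot\top\cdot u_D\cdot k_D$. It
remains to prove that $\sem{\Omega}=c$.

Let $\Delta=\sem{\lambda x.xx}$. By~\eqref{eq:app2}, we have $\sigma\in\Delta$
if and only if there is a \emph{witness} $\tau\in\src(\sigma)$ such that
\[
 \src(\tau)\subseteq\dn\,\src(\sigma)\qquad\text{and}\qquad
 \tgt(\sigma)\le\tgt(\tau).
\]
Call $\sigma$ \emph{looping} if $\sigma\in\Delta$ and
$\src(\sigma)\subseteq\Delta$. By~\eqref{eq:app2} again,
$\sem\Omega=\Delta\cdot\Delta$ is the downward closure of the set of targets
of looping types.

For each generator $\sigma\in\TT$, the type $\gamma_\sigma$ is its own witness,
so it is looping. Hence $c\subseteq\sem\Omega$. Conversely, we show by
structural induction that the target of a looping type lies in $c$.
\begin{itemize}
\item The type $\phi$ is not looping, since it has no witness.
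\item The target of $\gamma_\sigma$ is the generator $\sigma$.
\item Let $a\to\sigma$ be looping, with witness $\tau\in a$. Then
$\tau\in\Delta$ and $\src(\tau)\subseteq\dn a\subseteq\Delta$, so $\tau$ is
looping. By the induction hypothesis $\tgt(\tau)\in c$, and
$\sigma\le\tgt(\tau)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The theory}

\begin{proof}[Proof of Theorem~\ref{thm:incons}]
(i) For a term $M$, let $\overline M$ be the result of substituting
\[
 \Omega(\lambda x_1x_2x_3.x_1),\qquad \Omega(\lambda x_1x_2x_3.x_2),\qquad
 \Omega(\lambda x_1x_2x_3.x_3)
\]
for $t,u,k$. By Lemma~\ref{lem:omega}, these closed terms denote
$\top,u_D,k_D$ in $D$. Let $(e_2)$ be the equation
\[
 \lambda pqrzw.\ w\;\overline{\sL}\;\overline{\sL^\circ}\;\overline{\sR^\circ}
 \ =\
 \lambda pqrzw.\ w\;\overline{\sR}\;\overline{t}\;z .
\]
It holds in $D$ by Proposition~\ref{prop:key}, so $\lb\eta+(e_2)$ is
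consistent.

Let $M$ be any extended term. Apply both sides of $(e_2)$ to
$\pi,\pi_1,\pi_2,M$, and then to each of the three selectors
$\lambda x_1x_2x_3.x_i$. By Remark~\ref{rem:six}, the three resulting
equations give
\[
 M\ =\ \overline{\sR^\circ}[M/z]\ =\ \overline{\sL^\circ}[M/z]\ =\ \overline t
\]
in $\cT+\SP$. Hence all terms are equal.

(ii) Replace every $\lambda$ in $(e_2)$ by $\lambda^*$. The resulting closed
equation still holds in $D$, so it is consistent with combinatory logic. The
derivation above only applies its two sides to arguments, reduces weakly, and
uses (SP) inside applications. It is therefore a derivation in combinatory
logic with surjective pairing.
\end{proof}

\section{A sensible and extensional counterexample}
\label{sec:sens}

A consistent sensible theory is contained in $\cH^*$, which is also the theory
of a model with a surjective pairing. It therefore stays consistent when
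surjective pairing is added. We show that it can nevertheless acquire new pure
equations, even if it is extensional. Throughout this section, terms are
interpreted in the capped model $D_\infty$.

\subsection{Hiding the equation at infinity}
Let $\sW=\lambda lwx.\,x(wlw)$ and $\sZ(N)=\sW N\sW$. We have
\[
 \sZ(N)\ \to_\beta\ (\lambda wx.\,x(wNw))\,\sW\ \to_\beta\
 \lambda x.\,x\,\sZ(N),
\]
so the B\"ohm tree of $\sZ(N)$ is $\lambda x.x(\lambda x.x(\cdots))$ for every
$N$. The parameter $N$ is carried along forever and never shows in the tree.
For a term $M$, put $\widehat M=\lambda tuk.\,M[u/z]$, and consider the
equations
\begin{align*}
 \sZ\bigl(\widehat{\sL}\bigr)&=\sZ\bigl(\widehat{\sR}\bigr), \tag{$e_3$}\\
 \sZ\bigl(\widehat{\sL^\circ}\bigr)&=\sZ\bigl(\widehat{\sR^\circ}\bigr).
 \tag{$e_3^\circ$}
\end{align*}
The first has free variables $p,q,r$, and the second is closed.

\begin{thm}\label{thm:sens}
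The $\lambda$-theory $\cT=\cH\eta+(e_3)$ is consistent, sensible and
extensional. The pure equation $(e_3^\circ)$ holds in $\cT+\SP$ but not in
$\cT$.
\end{thm}

The difficulty is to show that $(e_3^\circ)$ is not provable in $\cT$. B\"ohm
trees cannot do this, since they do not see the parameter. We therefore
introduce a finer equivalence that remembers part of its value.

\subsection{Cells and their charges}

\begin{defi}\mbox{}
\begin{enumerate}
\item The \emph{charge} of a term $N$ is the function
$\rho\mapsto\sem N_\rho\cdot\top\cdot u_{D_\infty}\cdot k_{D_\infty}$ on
valuations. We write $N\approx N'$ if $N$ and $N'$ have the same charge.
\item A variable is \emph{idle} in $N$ if the charge of $N$ does not depend on
its value.
\item A \emph{cell} with \emph{content} $N$ is a term of one of the forms
\[
 \sZ_1(N)=\sW N\sW,\qquad \sZ_2(N)=(\lambda wx.\,x(wNw))\,\sW,
\]
where in the second form $w$ and $x$ are idle in $N$, but may occur in it.
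\item A term is \emph{plain} if it is solvable and is not a cell.
\end{enumerate}
\end{defi}

\begin{exa}\label{ex:charges}
By Proposition~\ref{prop:key}, $\widehat\sL\approx\widehat\sR$. On the other
hand, the charges of $\widehat{\sL^\circ}$ and $\widehat{\sR^\circ}$ are
constant with values $\top$ and $u_{D_\infty}$, so they differ.
\end{exa}

\begin{rem}\label{rem:cells}
All cells have the same B\"ohm tree, and in particular they are solvable.
Consider the proper subterms of a cell that do not lie within its content.
Each is a variable, an application with a head variable, an abstraction in
head normal form, or the term $\sW N$ in $\sZ_1(N)$. The last is not a cell,
because $\sW$ begins with three abstractions. So all these subterms are plain.
Outside its content, a cell has no $\eta$-redex and exactly one $\beta$-redex,
which gives the steps
\[
 \sZ_1(N)\to_\beta\sZ_2(N),\qquad
 \sZ_2(N)\to_\beta\lambda x.\,x\,\sZ_1(N[\sW/w]).
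\]
In the second step $N[\sW/w]\approx N$, since $w$ is idle.
\end{rem}

\begin{defi}\label{def:sim}
By induction on $M$, define $M\sim M'$ to hold in the following cases.
\begin{itemize}
\item $M$ and $M'$ are unsolvable.
\item $M=\sZ_i(N)$ and $M'=\sZ_i(N')$ are cells, and $N\approx N'$.
\item $M$ and $M'$ are plain, and they are the same variable, or they are $PQ$
and $P'Q'$ with $P\sim P'$ and $Q\sim Q'$, or they are $\lambda y.P$ and
$\lambda y.P'$ with $P\sim P'$.
\end{itemize}
\end{defi}

The three cases are mutually exclusive, and a straightforward induction shows
that $\sim$ is an equivalence.

\begin{lem}\label{lem:cong}\mbox{}
\begin{enumerate}
\item\label{c:val} If $M\sim M'$, then $M$ and $M'$ have the same value under
every valuation.
\item\label{c:comp} The relation $\sim$ is compatible with abstraction and
application.
\item\label{c:sub} If $M\sim M'$ and $P\sim P'$, then
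$M[P/y]\sim M'[P'/y]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction on $M$. In the first two cases of
Definition~\ref{def:sim} the terms have the same B\"ohm tree, and we use
Fact~\ref{fact:dinf}.

(ii) Let $M,M'$ be two abstractions or two applications whose immediate
subterms are related. By (i) they have the same value, so by
Fact~\ref{fact:dinf} they are both solvable or both unsolvable. If they are
both unsolvable or both plain, we are done. Otherwise one of them is a cell,
say $M=\sZ_i(N)$. By Remark~\ref{rem:cells}, its proper subterms outside $N$
are plain. Unfolding Definition~\ref{def:sim} along these subterms shows that
$M'$ is obtained from $M$ by replacing $N$ with some $N'\sim N$. By (i) we
have $N\approx N'$, so $N$ and $N'$ have the same idle variables. Hence $M'$
is the cell $\sZ_i(N')$, and $M\sim M'$.

(iii) By induction on $M$. Unsolvable terms remain unsolvable under
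substitution, and the case of plain terms follows from (ii). If $M=\sZ_i(N)$
and $M'=\sZ_i(N')$, choose the bound variables $w,x$ distinct from $y$ and not
free in $P,P'$. The charge of $N[P/y]$ at $\rho$ is the charge of $N$ at
$\rho[y\mapsto\sem P_\rho]$. So $w,x$ remain idle when $i=2$, and
$N[P/y]\approx N'[P'/y]$ by (i).
\end{proof}

An idle variable occurring in a cell may block an $\eta$-step around that
cell. To deal with this we choose representatives without such occurrences.

\begin{defi}
An unsolvable term is \emph{clean} if it is $\Omega$. A cell is \emph{clean}
if no free variable of its content is idle in it. A plain term is \emph{clean}
if its immediate subterms are clean.
\end{defi}

\begin{lem}\label{lem:clean}
Every term is $\sim$-equivalent to a clean term. If $M\sim M'$ and $M'$ is
clean, then $\fv(M')\subseteq\fv(M)$.
\end{lem}

\begin{proof}
Both claims are proved by induction on $M$. For the first, replace an
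unsolvable term by $\Omega$. In a cell, substitute $\Omega$ for the idle free
variables of the content, which does not change the charge. In a plain term,
clean the immediate subterms. The result is equivalent to $M$ by
Lemma~\ref{lem:cong}(\ref{c:comp}), and so it is plain. For the second claim,
the only interesting case is that of cells $\sZ_i(N)\sim\sZ_i(N')$. A free
variable of $N'$ is not idle in $N'$, hence not idle in $N$, hence free
in~$N$.
\end{proof}

\begin{lem}[Simulation]\label{lem:simul}
Let $M\sim M'$.
\begin{enumerate}
\item If $M\to_\beta M_1$, then $M'$ reduces in at most one $\beta$-step to
some $M_1'\sim M_1$.
\item If $M\to_\eta M_1$ and $M'$ is clean, then $M'$ reduces in at most one
$\eta$-step to some $M_1'\sim M_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both statements by induction on $M$. Recall that $\beta$- and
$\eta$-steps preserve values in $D_\infty$.

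If $M$ is unsolvable, then so is $M_1$, and we take $M_1'=M'$.

Suppose that $M$ is a cell. A step inside the content preserves the charge, so
we again take $M_1'=M'$. Otherwise the step is the one displayed in
Remark~\ref{rem:cells}, and the corresponding step from $M'$ gives a related
term.

Suppose that $M$ is plain. For a step inside an immediate subterm, we use the
induction hypothesis and Lemma~\ref{lem:cong}(\ref{c:comp}). There remain two
kinds of steps at the root.
\begin{itemize}
\item $M=(\lambda y.P)Q$ and $M_1=P[Q/y]$. The abstraction $\lambda y.P$ is
solvable by Fact~\ref{fact:syntax}(\ref{f:uns}), so it is plain. Thus
$M'=(\lambda y.P')Q'$ with $P\sim P'$ and $Q\sim Q'$, and we conclude by
Lemma~\ref{lem:cong}(\ref{c:sub}).
\item $M=\lambda y.Py$ with $y\notin\fv(P)$, and $M_1=P$. The term $Py$ is
solvable and its argument is not $\sW$, so it is plain. Thus
$M'=\lambda y.P'y$ with $P\sim P'$ and $P'$ clean. By Lemma~\ref{lem:clean}
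we have $y\notin\fv(P')$, so $M'\to_\eta P'$.\qedhere
\end{itemize}
\end{proof}

\subsection{Confluence on equivalence classes}
For $\sim$-classes $X$ and $Y$, write $X\Rightarrow_\beta Y$ if some member of
$X$ reduces in at most one $\beta$-step to some member of $Y$. Define
$\Rightarrow_\eta$ in the same way, and let $\Rightarrow$ be the union of the
two relations.

\begin{prop}\label{prop:confl}
The relation $\Rightarrow$ is confluent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:simul}(i), a sequence of $\Rightarrow_\beta$-steps lifts to
a $\beta$-reduction from any chosen member of its first class. Hence
$\Rightarrow_\beta$ is confluent, as $\to_\beta$ is.

By Lemmas~\ref{lem:clean} and~\ref{lem:simul}, any two $\Rightarrow$-steps out
of a class lift to reductions of length at most one out of a single clean
member of that class. The two diagrams of
Fact~\ref{fact:syntax}(\ref{f:diag}) therefore hold for classes. The first
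shows that $\Rightarrow_\eta$ has the diamond property. The second implies
that the reflexive and transitive closures of $\Rightarrow_\beta$ and
$\Rightarrow_\eta$ commute~\cite[Lemma~3.3.6]{Bar84}. By the Hindley--Rosen
lemma~\cite[Prop.~3.3.5]{Bar84}, the union of two commuting confluent
relations is confluent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
The two sides of $(e_3)$ have the same B\"ohm tree, so
$\cT\subseteq\cB\eta$ and $\cT$ is consistent. By Remark~\ref{rem:six},
substituting $\pi,\pi_1,\pi_2$ for $p,q,r$ in $(e_3)$ gives $(e_3^\circ)$ in
$\cT+\SP$.

Let $\cZ$ be the equivalence on terms generated by $\sim$, $\to_\beta$ and
$\to_\eta$. By Lemma~\ref{lem:cong}(\ref{c:comp}) it is an extensional
$\lambda$-theory. It is sensible by the definition of $\sim$, and it contains
$(e_3)$ by Example~\ref{ex:charges}. Hence $\cT\subseteq\cZ$, and it suffices
to show that $(e_3^\circ)$ does not belong to $\cZ$.

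Let $N$ be one of $\widehat{\sL^\circ}$ and $\widehat{\sR^\circ}$, which are
closed $\beta\eta$-normal forms. Write $S(Y)=\lambda x.\,xY$ for closed $Y$,
and consider the terms
\[
 S^n(\sZ_i(N)),\qquad n\ge0,\quad i\in\{1,2\}.
\]
They are clean, and by Remark~\ref{rem:cells} they form a set closed under
$\beta$- and $\eta$-reduction. By Lemma~\ref{lem:simul}, every class reachable
by $\Rightarrow$ from the class of $\sZ(N)$ contains one of them.

If $(e_3^\circ)$ belonged to $\cZ$, Proposition~\ref{prop:confl} would thus
give
\[
 S^n\bigl(\sZ_i(\widehat{\sL^\circ})\bigr)\ \sim\
 S^m\bigl(\sZ_j(\widehat{\sR^\circ})\bigr)
\]
for some $n,m,i,j$. The terms $S(Y)$ and $xY$ are plain, so
Definition~\ref{def:sim} forces $n=m$, $i=j$ and
$\widehat{\sL^\circ}\approx\widehat{\sR^\circ}$. This contradicts
Example~\ref{ex:charges}.
\end{proof}

\section{Conclusions and future work}

Surjective pairing is not conservative over all $\lambda$-theories, nor over
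all extensions of combinatory logic, and it may even destroy consistency. The
failure occurs among finitely axiomatized extensional theories, among theories
containing $\cB$, and among sensible extensional theories. Conservativity is
also not monotone in either direction. Along the chain
\[
 \lb\ \subseteq\ \lb+(e_1)\ \subseteq\ \lb\eta\ \subseteq\ \cH\eta+(e_3)\
 \subseteq\ \cH^*
\]
it holds, fails, holds, fails and holds again.

One combination is not covered by our examples. The equation $(e_1)$ is a
consequence of $\eta$, and $(e_3^\circ)$ belongs to $\cB$. So neither gives a
counterexample above $\cB\eta$.

\begin{prob}
Is surjective pairing conservative over every $\lambda$-theory containing
$\cB\eta$?
\end{prob}

Theorem~\ref{thm:sens} also shows that sensibility alone does not guarantee
conservativity, which leaves the two least sensible theories to be examined.

\begin{prob}
Is surjective pairing conservative over $\cH$ and over $\cH\eta$?
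\end{prob}

\end{document}
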